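# Regularised characters and the principal series of $p$-adic reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diepholz introduced $\mathfrak n$-characters of admissible locally analytic representations and studied them in two examples. We decide their existence for the principal series and its Iwahori components, for every connected reductive group over every $p$-adic field. The component lying in the open orbit has an $\mathfrak n$-character, which we compute. The other components, and the principal series itself, have none. We then construct a canonical regularised trace on the same approximating system. It gives a character on all compact regular elements of every subquotient of a principal series, and it satisfies a fixed point formula under parabolic induction. Existence follows from a nilpotence condition, which cannot be replaced by irreducibility.

## Introduction

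Let $G$ be the group of rational points of a connected reductive group over a finite extension $L$ of $\mathbb Q_p$, with Lie algebra $\mathfrak g$. By Howe [13] and Harish-Chandra [10], the character of a finitely generated admissible smooth representation of $G$ is a function on the regular set. Van Dijk [7] described its behaviour under parabolic induction. This paper proves locally analytic versions of both results on compact elements.

The closest earlier work is that of Diepholz [6]. He approximates the dual $M$ of an admissible locally analytic representation by Banach modules $M_{(H,r)}$. From the quotients $M_{(H,r)}/\mathfrak n^kM_{(H,r)}$, where $\mathfrak n$ is the nilradical of a minimal parabolic subalgebra, he defines an $\mathfrak n$-*character* on a compact subgroup $S_0$ of a maximal split torus. He recovers the smooth characters and gives two formulae:

- His Theorem 13.1 treats the Iwahori components $V_w=\mathrm{Ind}_{P_w}^{G_0}(\chi_w)$ of a principal series, with $G$ split, $L$ unramified and $\mathfrak n=\mathfrak n_w$ opposite to $P_w$.
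- His Theorem 12.7 concerns the whole principal series of $\mathrm{SL}_2(\mathbb Q_p)$, under a bound on the derivative of $\chi$.

We know of no later extension of these formulae. Our first result settles the question for $\mathfrak n$-characters.

**Theorem A.** *Let $G$, $L$, $\chi$ be arbitrary. Then $V_w$ has an $\mathfrak n_w$-character on the set of $s\in S_0$ at which no root equals $1$, namely*
$$\theta(s)=\frac{\chi_w(s)}{\det(1-s^{-1}\mid\mathfrak n_w)\;|\det(1-s^{-1}\mid \mathfrak n_w)|_L}.$$
*For $w'\ne w$ it has no $\mathfrak n_{w'}$-character on any set. In particular, if $P\neq G$ is a minimal parabolic subgroup, then $\mathrm{Ind}_P^G(\chi)$ has no $\mathfrak n$-character.*

The last assertion contradicts Theorem 12.7 of [6]. In Remark 7.2 we locate the gap and show that passing to Hausdorff quotients does not repair it. A formula for the whole principal series therefore needs another definition.

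We keep the modules $M_{(H,r)}$ and construct a regularised trace on them. It is defined at every compact regular element, in any maximal torus, and involves no choice of $\mathfrak n$. It requires $V$ to be $Z(\mathfrak g)$-*finite*, that is, killed by an ideal of finite codimension in the centre of $U(\mathfrak g)$. When these traces stabilise, their common value is the *regularised character* $\theta_V(s)$. It is invariant under conjugation, is additive in exact sequences, and extends the smooth character.

**Theorem B.** *Let $P\subset G$ be any parabolic subgroup, and $\Pi$ an admissible representation of its Levi quotient which is finite under the centre of the enveloping algebra. For $x\in G/P$ let $P_x$ and $\Pi_x$ be the conjugates of $P$ and $\Pi$. Let $s\in G$ be compact and regular. If $\Pi_x$ has a regularised character at $s$ for each fixed point $x$ of $s$, then so has $V=\mathrm{Ind}_P^G(\Pi)$, and*
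$$\theta_V(s)=\sum_{x\in(G/P)^s}\frac{\theta_{\Pi_x}(s)}{\det(1-s^{-1}\mid\mathfrak g/\mathfrak p_x)\;|\det(1-s^{-1}\mid\mathfrak g/\mathfrak p_x)|_L}.$$

The same proof shows that the regularised character of $V_w$ equals the function of Theorem A at regular elements.

**Theorem C.** *Every $Z(\mathfrak g)$-finite admissible representation with nilpotent wave front (Definition 10.1) has a regularised character at all compact regular elements, and this character is locally analytic. This class of representations is stable under subquotients, extensions and parabolic induction. It contains $F\otimes\pi$ for $F$ finite-dimensional and $\pi$ smooth, admissible and finitely generated.*

One would like to assume only irreducibility in Theorem C. That statement is false.

**Theorem D.** *There is a topologically irreducible admissible representation of a connected reductive $p$-adic group, with an infinitesimal character, which has no regularised character at some compact regular element.*

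Sections 1–4 construct the trace. Sections 5 and 6 supply tools concerning distribution algebras and fixed points. Section 7 proves Theorem A and may be read without Part I. Section 8 defines regularised characters, and Sections 9, 10 and 11 prove Theorems B, C and D. We do not treat non-compact elements. We compare the two kinds of character only for smooth representations and for the $V_w$.

Several ideas come from elsewhere. The trace is a twisted Hattori–Stallings trace [3]. Twisted traces obtained from characters of Verma modules are well known; see [9]. Our definition is modelled on Osborne's formula [11] and on the fixed point formulae for real groups [2], [18]. Lemma 3.2 adapts a lemma of Beilinson–Bernstein [4]. The smooth action of Section 8 extends a device used for locally algebraic representations [20], and Section 10 follows Howe's method [13].

**Notations.** The coefficient field $K\supset L$ is complete and discretely valued, with $|p|=p^{-1}$. We replace it by a finite extension whenever convenient; all constructions commute with this. The modulus of $L$ is $|\ |_L$. We put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. Enveloping algebras have coefficients in $K$.

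# I. Regularised traces

**Notations.** A *Lie lattice* in a finite-dimensional Lie algebra $\mathfrak g$ is a lattice $\Lambda$ with $[\Lambda,\Lambda]\subset p\Lambda$. We write $U_\Lambda$ for the $p$-adic completion of its enveloping algebra over $o_K$, with $p$ inverted. A $K$-algebra is *regular* if it is noetherian and its finitely generated modules have finite projective dimension.

We use the following standard facts ([21], Sections 1–2; [1]). The unit ball of $U_\Lambda$ reduces to a polynomial ring, so $U_\Lambda$ is regular. It is flat over $U(\mathfrak g)$. Its finitely generated modules are Banach modules in which all submodules are closed. The analogous statements hold for the completed Weyl algebras below. A homomorphism of such algebras which preserves unit balls and has flat reduction is flat.

## 1. Traces of semilinear operators

Let $R$ be a regular algebra with an automorphism $\sigma$. A $\sigma$-*trace* is a linear form $\tau$ on $R$ with $\tau(\sigma(a)b)=\tau(ba)$. A $\sigma$-*module* is a finitely generated left module $X$ with a $\sigma$-semilinear endomorphism $\varphi$.

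A *trace function* assigns to each $\sigma$-module a vector $t(\varphi\mid X)$ in a fixed $K$-vector space. It is required to be linear in $\varphi$, additive in exact sequences, and cyclic: $t(\varphi f)=t(f\varphi)$ for $f:X\to X'$ linear and $\varphi:X'\to X$ semilinear. By cyclicity, only the diagonal blocks of $\varphi$ contribute in a direct sum decomposition of $X$.

**Lemma 1.1.** (i) A trace function which vanishes whenever $X=R$ is zero.

(ii) For every $\sigma$-trace $\tau$ there is a trace function $\mathrm{tr}_\tau$ taking the value $\tau(a)$ on the endomorphism $v\mapsto\sigma(v)a$ of $R$.

*Proof.* Lift $\varphi$ to a finite projective resolution. Extend each term by zero to a free module and take the diagonal entries. This proves (i) and prescribes $\mathrm{tr}_\tau$.

The verification of (ii) is that of the untwisted case [3]. Cyclicity for free modules is the defining identity of $\tau$, and it makes $\mathrm{tr}_\tau$ well defined and cyclic on projective modules. Two lifts of $\varphi$ differ by a semilinear homotopy, so the alternating sum does not depend on the lift. By cyclicity it does not depend on the resolution. An exact sequence has a resolution with triangular lifts, which gives additivity. □

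## 2. The completed Weyl algebra

Let $q_1,\dots,q_d\in o_K^\times-\{1\}$. Let $\mathcal D$ be the Weyl algebra in $x_i,\partial_i$, with $\sigma(x_i)=q_ix_i$ and $\sigma(\partial_i)=q_i^{-1}\partial_i$. Choose $m\ge1$ with $|p^m|\le|q_i-1|$ for all $i$. Let $\mathcal W$ be the completion of $\mathcal D$ with orthonormal basis $x^\beta(p^m\partial)^\gamma$. Define a continuous linear form on $\mathcal W$ by
$$\tau(x^\beta\partial^\gamma)=\delta_{\beta\gamma}\prod_i\frac{\beta_i!}{(q_i-1)^{\beta_i}(1-q_i^{-1})}.$$

**Lemma 2.1.** (i) The form $\tau$ is a $\sigma$-trace, and every continuous $\sigma$-trace is a multiple of it.

(ii) Let $\mathfrak a\subset\mathcal D$ be a finite-dimensional $\sigma$-stable Lie subalgebra with a basis whose principal symbols form a regular sequence. Then
$$\mathrm{tr}_\tau(\sigma\mid\mathcal W/\mathcal W\mathfrak a)=\det(1-\sigma\mid\mathfrak a)\prod_i(1-q_i^{-1})^{-1}.$$
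In particular $\mathrm{tr}_\tau(\sigma\mid \mathcal W/\sum\mathcal W\partial_i)=1$.

*Proof.* (i) For indeterminate $q_i$, the value $\tau(a)$ at $a\in\mathcal D$ is the trace of $a\sigma^{-1}$ on $K[x]$, summed as a power series in the $q_i^{-1}$. So $\tau(\sigma(a)b)=\tau(ba)$ is an identity of rational functions. Any $\sigma$-trace satisfies $(q_i-1)\tau(x_ib)=\tau([b,x_i])$ and a similar relation for $\partial_i$. By induction on the degree it is determined by $\tau(1)$.

(ii) Use the Chevalley–Eilenberg resolution $\mathcal W\otimes\bigwedge^\bullet\mathfrak a$. □

## 3. Regularised traces for reductive Lie algebras

Let $\mathbf G$ be a split connected reductive group over $K$, with split maximal torus $\mathbf T$ and Weyl group $W$. Fix $s\in\mathbf T(K)$ with $\alpha(s)\in o_K^\times-\{1\}$ for all roots $\alpha$, and put $\sigma=\mathrm{Ad}(s)$. Identify $Z(\mathfrak g)$ with $S(\mathfrak t)^W$ by the Harish-Chandra isomorphism. The *exponents* of a $Z(\mathfrak g)$-finite module are the points of $\mathfrak t^*$ above its support. We take them to be rational over $K$.

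A *chart* consists of:

- a Borel subgroup $\mathbf B\supset\mathbf T$, with half sum of positive roots $\rho$ and opposite unipotent radical $\bar{\mathbf N}$;
- polynomial coordinates $(x_\alpha)_{\alpha>0}$ on $\bar{\mathbf N}$ with $x_\alpha(t^{-1}nt)=\alpha(t)x_\alpha(n)$;
- an integer $m$ as in Section 2, for $q_\alpha=\alpha(s)$.

For $\xi\in\mathfrak g$ let $v_\xi$ be the vector field of left translation on $\bar{\mathbf N}\subset\mathbf G/\mathbf B$. Let $c_\xi(n)$ be the $\mathfrak t$-component of $\mathrm{Ad}(n)^{-1}\xi$. The action of $\mathfrak g$ on line bundles over the big cell gives the usual homomorphism [4]
$$\iota:U(\mathfrak g)\to\mathcal D\otimes S(\mathfrak t),\qquad \iota(\xi)=v_\xi+c_\xi+\rho(c_\xi).$$
It commutes with $\sigma$, restricts to the inclusion $Z(\mathfrak g)\subset S(\mathfrak t)$, and satisfies
$$\iota(h)=\sum_{\alpha>0}\alpha(h)\left(x_\alpha\partial_\alpha+\tfrac12\right)+h\qquad(h\in\mathfrak t).\tag{1}$$
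We write $\iota_\nu$ for its specialisation at $\nu\in\mathfrak t^*$. For a basis $(h_i)$ of the cocharacter lattice put
$$\mathcal A=\mathcal W\,\hat\otimes\,K\langle p^mh_1,\dots,p^mh_l\rangle .$$

Let $\Lambda$ be a $\sigma$-stable Lie lattice contained in $p$ times a Chevalley lattice. Let $X$ be a $Z(\mathfrak g)$-finite $\sigma$-module over $U_\Lambda$. The chart is *adapted* to $X$ if $\iota(\Lambda)$ lies in the unit ball of $\mathcal A$ and all exponents satisfy $|p^m\nu(h_i)|\le1$. Given the exponents, this holds if $m$ is large and then $\Lambda$ is small. This is what we mean by "$\Lambda$ small" below.

For an adapted chart, $\iota$ extends to $U_\Lambda\to\mathcal A$. The modules $\mathrm{Tor}_i^{U_\Lambda}(\mathcal A,X)$ vanish for large $i$ and are killed by an ideal of finite codimension in $S(\mathfrak t)$. They are therefore finitely generated over $\mathcal W$. A subscript $\nu$ denotes a generalised eigenspace of $\mathfrak t\subset S(\mathfrak t)$.

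**Definition 3.1.** In the group ring $K[\mathfrak t^*]$, with basis $e(\nu)$, put
$$\mathrm{Ch}(\varphi\mid X)=\prod_{\alpha>0}(1-\alpha(s))^{-1}\sum_{\nu,i}(-1)^i\,\mathrm{tr}_\tau\big(\sigma\otimes\varphi\mid\mathrm{Tor}_i^{U_\Lambda}(\mathcal A,X)_\nu\big)\,e(\nu).$$
The sum of its coefficients is the *regularised trace* $\mathrm{Tr}(\varphi\mid X)$.

Both are linear in $\varphi$ and cyclic. They are additive by the long exact sequence of Tor.

**Lemma 3.2.** For an algebraic representation $F$ of $\mathbf G$,
$$\mathrm{Ch}(\varphi\otimes s\mid X\otimes F)=\mathrm{Ch}(\varphi\mid X)\cdot\sum_\mu\dim(F_\mu)\,\mu(s)\,e(d\mu).$$

*Proof.* By [16], $X\otimes F$ is $Z(\mathfrak g)$-finite with exponents among the $\nu+d\mu$. So the chart remains adapted.

Give $U_\Lambda\otimes F$ the left action on the first factor and the right action $(a\otimes f)\xi=a\xi\otimes f-a\otimes\xi f$. It is free on both sides, as one sees on the reduction, and $X\otimes F=(U_\Lambda\otimes F)\otimes_{U_\Lambda}X$. Hence
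$$\mathrm{Tor}_i(\mathcal A,X\otimes F)=\mathrm{Tor}_i(\mathcal A\otimes F,X).$$

Choose a basis $f_k$ of $F$, of weights $\mu_k$, such that the span of $f_k,f_{k+1},\dots$ is $\mathbf B$-stable for each $k$. The polynomial functions $w_k:n\mapsto nf_k$ form a left $\mathcal A$-basis of $\mathcal A\otimes F$, and $(\sigma\otimes s)w_k=\mu_k(s)w_k$. The difference $\iota(\xi)w_k-w_k\xi$ is the function $n\mapsto n\,(\mathrm{Ad}(n)^{-1}\xi)_{\mathfrak b}\,f_k$. Thus
$$w_k\,\xi\equiv\big(\iota(\xi)-d\mu_k(c_\xi)\big)w_k\pmod{\mathcal Aw_{k+1}+\mathcal Aw_{k+2}+\cdots}.$$
So the bimodule $\mathcal A\otimes F$ has a filtration whose $k$-th quotient is $\mathcal A$, with $\iota$ followed by the automorphism $h\mapsto h-d\mu_k(h)$ of $\mathcal A$. This quotient contributes $\mu_k(s)e(d\mu_k)\mathrm{Ch}(\varphi\mid X)$. □

**Lemma 3.3.** Let $\mathfrak m\subset Z(\mathfrak g)$ be the maximal ideal of a regular exponent. Then $\hat A=U_\Lambda/\mathfrak mU_\Lambda$ is a regular algebra.

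*Proof.* Put $U=U(\mathfrak g)$, $A=U/\mathfrak mU$ and $A^e=A\otimes A^{\mathrm{op}}$. The algebra $A^e$ is the quotient of $U(\mathfrak g\times\mathfrak g)$ at a regular infinitesimal character, so it has finite global dimension [12]. For finitely generated $\hat A$-modules $X,Y$ let $E(X)$ be the $A$-bimodule of continuous $K$-linear maps $X\to Y$. It suffices to show that
$$\mathrm{Ext}^i_{\hat A}(X,Y)=\mathrm{Ext}^i_{A^e}(A,E(X)).$$
Both sides are $\delta$-functors of $X$, since exact sequences of $K$-Banach spaces split. They agree for $i=0$. So we need only show that the right side vanishes for $X=\hat A$ and $i>0$.

The algebras $U$ and $U_\Lambda$ are flat over $Z(\mathfrak g)$, so their Koszul complexes for generators of $\mathfrak m$ resolve $A$ and $\hat A$. Hence $R\mathrm{Hom}_{U^{\mathrm{op}}}(A,E(U_\Lambda))=E(\hat A)$. Two changes of rings give
$$R\mathrm{Hom}_{A^e}(A,E(\hat A))=R\mathrm{Hom}_{A\otimes U^{\mathrm{op}}}(A,E(U_\Lambda))=R\mathrm{Hom}_{U\otimes U^{\mathrm{op}}}(U,E(U_\Lambda)).$$
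The last term is the complex of continuous left $U_\Lambda$-linear maps $U_\Lambda\hat\otimes\bigwedge^\bullet\mathfrak g\,\hat\otimes\,U_\Lambda\to Y$. The source resolves $U_\Lambda$, because its reduction is the Koszul resolution of a diagonal. Its terms are topologically free left modules, so the resolution splits continuously. The vanishing follows. □

**Theorem 3.4.** $\mathrm{Ch}(\varphi\mid X)$ does not depend on the adapted chart.

*Proof.* Let $\Delta(X)$ be the difference of the values for two charts.

**Step 1: regular exponents.** By additivity we may assume $\mathfrak mX=0$, with $\mathfrak m$ as in Lemma 3.3. By Lemma 1.1 we may further assume $X=\hat A$ and $\varphi(v)=\sigma(v)a$. By flatness over $Z(\mathfrak g)$, the complex $\mathcal A\otimes^{\mathbf L}_{U_\Lambda}\hat A$ is a sum of copies of $\mathcal W$, one for each exponent $\nu$. The coefficient of $e(\nu)$ is therefore
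$$t_\nu(a)=\tau(\iota_\nu(a))\prod_{\alpha>0}(1-\alpha(s))^{-1}.$$

This is a continuous $\sigma$-trace on $U_\Lambda$. For a root vector $\xi$ of weight $\alpha$ we have $(\alpha(s)-1)t_\nu(\xi b)=t_\nu([b,\xi])$. By induction on the degree, $t_\nu$ is determined by its restriction to $U(\mathfrak t)$. By (1), that restriction has the generating series
$$t_\nu(e^h)=e^{\nu(h)}\prod_{\alpha>0}\frac{e^{\alpha(h)/2}}{(1-\alpha(s)^{-1}e^{\alpha(h)})(1-\alpha(s))}.$$
Each factor is unchanged under $\alpha\mapsto-\alpha$. Hence $\Delta(X)=0$.

**Step 2: the general case.** Decompose $X$ under $Z(\mathfrak g)$. By Step 1, $\Delta(X)$ is always supported on singular points of $\mathfrak t^*$. The sum over the $W$-orbit of a character $\mu$ of $\mathbf T$ is a virtual character of $\mathbf G$. By Lemma 3.2,
$$\Delta(X)\cdot\sum_{\mu'\in W\mu}\mu'(s)\,e(d\mu')$$
is also supported on singular points. Choose $\mu$ such that $\nu+d\mu'$ is regular for all exponents $\nu$ of $X$ and all $\mu'\in W\mu$. Then the product is zero. Since $K[\mathfrak t^*]$ is a domain, $\Delta(X)=0$. □

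**Lemma 3.5.** Write $\mathrm{Ch}(\varphi\mid X)=\sum c_\nu e(\nu)$. Let $h\in\mathfrak t$ be sufficiently close to $0$, in terms of $s$, $\Lambda$ and the chart only. Put $s'=\mathrm{Exp}(h)s$. The regularised trace of $e^h\varphi$ with respect to $s'$ is
$$\prod_{\alpha>0}\frac{1-\alpha(s)}{1-\alpha(s')}\cdot\sum_\nu c_\nu\,e^{(\nu+\rho)(h)}.$$

*Proof.* Let $\sigma',\tau'$ belong to $s'$, and put $u=\exp(\sum\alpha(h)x_\alpha\partial_\alpha)\in\mathcal W$. Then $\sigma'=u\sigma(\cdot)u^{-1}$, so $\tau(u^{-1}\,\cdot)$ is a nonzero $\sigma'$-trace. By Lemmas 2.1 (i) and 1.1, there is a constant $c$ with $\mathrm{tr}_{\tau'}(u\psi\mid Y)=c\,\mathrm{tr}_\tau(\psi\mid Y)$ for all $\sigma$-modules $(Y,\psi)$. Taking $Y=\mathcal W/\sum\mathcal W\partial_\alpha$ gives $c=1$. Now filter the Tor groups by subquotients on which $\mathfrak t$ acts through some $\nu$. On these, $\iota(e^h)=e^{(\nu+\rho)(h)}u$. □

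## 4. Induced modules

Let $\mathfrak p=\mathfrak q\oplus\mathfrak u$ be a parabolic subalgebra with Levi factor $\mathfrak q\supset\mathfrak t$. Put $\Lambda_{\mathfrak p}=\Lambda\cap\mathfrak p$, and let $\Lambda_{\mathfrak q}$ be its image in $\mathfrak q$. Induction from $\mathfrak p$ takes $Z(\mathfrak q)$-finite modules to $Z(\mathfrak g)$-finite ones, by the relative Harish-Chandra homomorphism.

**Proposition 4.1.** For $\Lambda$ small and a $Z(\mathfrak q)$-finite $\sigma$-module $X$ over $U_{\Lambda_{\mathfrak q}}$,
$$\mathrm{Tr}(\sigma\otimes\varphi\mid U_\Lambda\otimes_{U_{\Lambda_{\mathfrak p}}}X)=\frac{\mathrm{Tr}(\varphi\mid X)}{\det(1-s\mid\mathfrak g/\mathfrak p)}.$$

*Proof.* By Theorem 3.4 we may take the roots of $\mathfrak g/\mathfrak p$ to be positive, and use product coordinates $(y,x)$ on $\bar{\mathbf N}=\exp(\mathfrak u)\cdot\bar{\mathbf N}_{\mathfrak q}$. The objects attached to $\mathfrak q$ and the coordinates $x$ carry a subscript $\mathfrak q$.

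The elements of $\iota(\mathfrak u)$ are the right invariant vector fields on $\exp(\mathfrak u)$. Hence $\mathcal A$ is flat over $U(\mathfrak u)$, and
$$\mathcal A\otimes^{\mathbf L}_{U_{\Lambda_{\mathfrak p}}}U_{\Lambda_{\mathfrak q}}=\mathcal A\otimes^{\mathbf L}_{U(\mathfrak u)}K=\mathcal A\big/\textstyle\sum\mathcal A\,\partial_{y}=\mathcal A_{\mathfrak q}\langle y\rangle .$$
For $\xi\in\mathfrak q$, the element $\iota(\xi)$ is $\iota_{\mathfrak q}(\xi)$ plus a vector field in $y$. This holds up to the translation of $\mathfrak t^*$ by $\rho-\rho_{\mathfrak q}$, which does not affect $\mathrm{Tr}$. So $\mathfrak q$ acts on the right of $\mathcal A_{\mathfrak q}\langle y\rangle$ through $\iota_{\mathfrak q}$.

Now $U_\Lambda$ is flat over $U_{\Lambda_{\mathfrak p}}$, and $\mathcal A_{\mathfrak q}\langle y\rangle$ is flat over $\mathcal A_{\mathfrak q}$. The $i$-th Tor group of the induced module is therefore $Y\langle y\rangle$, where $Y=\mathrm{Tor}_i(\mathcal A_{\mathfrak q},X)$.

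For every $\sigma$-module $Y$ over $\mathcal W_{\mathfrak q}$, the trace on $Y\langle y\rangle$ equals the trace on $Y$. By Lemma 1.1 it suffices to check this for $Y=\mathcal W_{\mathfrak q}$. There the Koszul resolution for the $\partial_y$ contributes the factor $\prod(1-q_y^{-1})$, and $\tau|_{\mathcal W_{\mathfrak q}}=\prod(1-q_y^{-1})^{-1}\tau_{\mathfrak q}$. Finally, the normalising factors in Definition 3.1 for $\mathfrak g$ and $\mathfrak q$ differ by $\det(1-s\mid\mathfrak g/\mathfrak p)$. □

**Corollary 4.2.** On a finite-dimensional module, for $\Lambda$ small, $\mathrm{Tr}$ is the ordinary trace.

*Proof.* By additivity and Schur's lemma we may assume that $X$ is simple, of lowest weight $\lambda$, and that $\varphi$ acts by $\beta(s)$ in weight $\lambda+\beta$. Tensor the resolution of $X$ by Verma modules [5] with $U_\Lambda$. Apply Proposition 4.1 with $\mathfrak q=\mathfrak t$, for which $\mathrm{Tr}$ is the ordinary trace. The result is Weyl's character formula. □

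# II. Distribution algebras and fixed points

**Notations.** We write $D(J)$ for the algebra of $K$-valued distributions on an $L$-analytic group $J$. From now on Lie lattices are $o_L$-lattices, unless stated otherwise.

## 5. The approximating modules

Let $G_0$ be compact, $H\subset G_0$ an open normal $L$-uniform subgroup, and $r\in p^{\mathbb Q}\cap(p^{-1},1)$. With the $p$-power $\epsilon(r)$ of [6], Section 7, put
$$J=H^{\epsilon(r)},\qquad\eta=r^{\kappa\epsilon(r)}\in[p^{-p/(p-1)},p^{-1/(p-1)}).$$
Let $(y_i)$ be a basis of $\mathrm{Log}(J)$. We use the following results of Frommer, Kohlhaase and Schmidt ([14], Theorem 1.4.2; [6], 7.2–7.4).

The closure $U_r$ of $U(\mathfrak g)$ in the completion $D_{(H,r)}(G_0)$ consists of the series $\sum c_\beta y^\beta$ with $|c_\beta|\eta^{|\beta|}\to0$. It contains $\delta_j=\exp(\mathrm{Log}\,j)$ for $j\in J$, and
$$D_{(H,r)}(G_0)=\bigoplus_{g\in J\backslash G_0}U_r\delta_g=U_r\otimes_{D(J)}D(G_0).\tag{2}$$
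For a coadmissible module $M$, Diepholz's modules are thus
$$M_{(H,r)}=U_r\otimes_{D(J)}M.\tag{3}$$

**Lemma 5.1.** Let $\Lambda$ be a Lie lattice in the Lie algebra of an $L$-analytic group. Put $J_\Lambda=\mathrm{Exp}(p^k\Lambda)$ for a fixed large $k$. For every open subgroup $J\subset J_\Lambda$, the map $j\mapsto[j]:=\exp(\mathrm{Log}\,j)$ extends to a flat continuous homomorphism $D(J)\to U_\Lambda$.

*Proof.* The assertion is local, so we may work in the $L$-uniform group $H$ with $\mathrm{Log}(H)=p^{\kappa-1}\Lambda$. For $r=p^{-1/p}$ we have $\epsilon(r)=p$ and $\eta=p^{-\kappa}$, whence $U_r=U_\Lambda$. By (2), this is a direct summand of the right $D(J)$-module $D_{(H,r)}(H)$. The latter is flat over $D(H)$ ([21], Theorem 5.1 and Remark 3.2), and $D(H)$ is free over $D(J)$. □

We put
$$M_J=U_\Lambda\otimes_{D(J)}M .$$
This is exact in $M$. For $J=H^{\epsilon(r)}$ small, (3) gives $M_J=U_\Lambda\otimes_{U_r}M_{(H,r)}$.

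Parabolic induction preserves admissibility ([8], Proposition 2.1.2; see also [19]). The next lemma computes the approximating modules of an induced representation.

**Lemma 5.2.** Let $J$ be compact, and $D(J)\to B$ a continuous homomorphism to a noetherian Banach algebra.

(i) For coadmissible $M$, the $B$-module $B\otimes_{D(J)}M$ is finitely generated. Its homomorphisms to a Banach $B$-module $Y$ are the continuous $D(J)$-linear maps $M\to Y$.

(ii) Let $J'\subset J$ be a closed $L$-analytic subgroup. If $\Pi$ and $\mathrm{Ind}_{J'}^J\Pi$ are admissible, then $B\otimes_{D(J)}(\mathrm{Ind}_{J'}^J\Pi)'=B\otimes_{D(J')}\Pi'$.

*Proof.* (i) The homomorphism factors through one of the Banach completions of $D(J)$, over which $M$ becomes finitely generated.

(ii) We have $(\mathrm{Ind}_{J'}^J\Pi)'=D(J)\hat\otimes_{D(J')}\Pi'$ by [15], Proposition 5.3. By (i), the homomorphisms from either side to $Y$ are the continuous $D(J')$-linear maps $\Pi'\to Y$. □

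## 6. Stable orbits

Let $P\subset G$ be parabolic and $\mathcal Y\subset G/P$ compact and open. Let $s\in G$ preserve $\mathcal Y$, and assume that $d_x=|\det(1-s\mid\mathfrak g/\mathfrak p_x)|_L\neq0$ at each fixed point $x\in\mathcal Y$.

**Lemma 6.1.** The fixed points have arbitrarily small disjoint neighbourhoods $\Omega_x$ with the following property. Let the compact open subgroup $J$ and the element $j$ be sufficiently close to $1$, and let $g=js$ normalise $J$. Then every $g$-stable $J$-orbit in $\mathcal Y$ lies in some $\Omega_x$, and exactly $d_x^{-1}$ of them lie in $\Omega_x$.

*Proof.* Let $\Omega=\Omega_x$ be a small ball in coordinates centred at $x$, with Haar measure $\mu$. Elements near $1$ preserve $\Omega$ and $\mu$. By the inverse function theorem, for $g'$ near $s$ the map $y\mapsto g'y-y$ takes $\Omega$ bijectively onto a fixed neighbourhood of $0$ and multiplies $\mu$ by $d_x$.

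Each point of a stable orbit is fixed by some $kg$ with $k\in J$. The first assertion follows by compactness.

Let $B$ be a small ball about $0$ such that all $J$-orbits in $\Omega$ are unions of cosets of $B$. Give $J$ total measure $1$. Integrating first over $y$, the set
$$\{(k,y)\in J\times\Omega;\ kgy-y\in B\}$$
has measure $\mu(B)/d_x$. Its fibre over $y$ has measure $\mu(B)/\mu(Jy)$ if $Jy$ is $g$-stable, and is empty otherwise. So its measure is also $\mu(B)$ times the number of stable orbits in $\Omega$. □

# III. Characters of admissible representations

**Notations.** An element of $G$ is *compact* if it lies in a compact subgroup. It is *regular* if its connected centraliser is a maximal torus. The strong dual of an admissible representation $V$ is denoted by $M$.

## 7. The $\mathfrak n$-characters of the principal series

We use the setting of [6], Sections 9 and 11. Thus $S$ is a maximal split torus, $P\supset S$ is a minimal parabolic subgroup, and $\chi$ is a locally analytic character of its Levi quotient. The Iwahori subgroup $G_0$ has decompositions $G_0=N_wP_w$, indexed by the relative Weyl group, with Lie algebras $\mathfrak n_w$ and $\mathfrak p_w$. We have $S_0=S\cap G_0$ and $\mathrm{Ind}_P^G(\chi)=\bigoplus_wV_w$.

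The directed set $\Xi$ consists of pairs $(H,r)$ with $\mathrm{Log}(H)$ spanned by root space vectors. The groups $J=H^{\epsilon(r)}$ shrink to $1$ along $\Xi$, and the pairs with a fixed $H$ are cofinal ([6], 9.2 and 9.3). An $\mathfrak n$-character on $S'\subset S_0$ is defined by three conditions.

1. For large $(H,r)$ and $k$, the space $M_{(H,r)}/\mathfrak n^kM_{(H,r)}$ is a sum of finite-dimensional generalised weight spaces of $S_0$, after extension of scalars. Its formal character converges coefficientwise to some $\Theta_{(H,r)}$ as $k\to\infty$.
2. $\Theta_{(H,r)}$ is a quotient of finite formal sums whose denominator has no zero on $S'$.
3. For each $s\in S'$, the value of $\Theta_{(H,r)}$ at $s$ is eventually constant along $\Xi$. This constant is $\theta(s^{-1})$.

**Theorem 7.1.** Let $S'$ be the set of $s\in S_0$ at which no root of $S$ equals $1$.

(i) $V_w$ has an $\mathfrak n_w$-character on $S'$, given by the formula of Theorem A.

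(ii) For $\mathfrak n=\mathfrak n_{w'}$ with $w'\ne w$, condition 1 fails for $V_w$, and hence for $\mathrm{Ind}_P^G(\chi)$.

*Proof.* Let $M=V_w'$. The lattice $\mathrm{Log}(J)$ is the sum of its intersections with $\mathfrak n_w$ and $\mathfrak p_w$. So $J=(J\cap N_w)(J\cap P_w)$ and $U_r=U_r(\mathfrak n_w)\hat\otimes U_r(\mathfrak p_w)$. For small $J$, the character $\chi_w^{-1}$ of $J\cap P_w$ extends continuously to $U_r(\mathfrak p_w)$. By (3) and Lemma 5.2,
$$M_{(H,r)}=\bigoplus_{x\in N_w/(J\cap N_w)}\delta_xM^0,\qquad M^0=U_r(\mathfrak n_w)\otimes\chi_w^{-1}.\tag{4}$$
The summands are $\mathfrak g$-stable and are permuted by $S_0$.

(i) Put $\mathfrak n=\mathfrak n_w$. The module (4) is free over $U_r(\mathfrak n)$. We have $U_r(\mathfrak n)/\mathfrak n^kU_r(\mathfrak n)=U(\mathfrak n)/\mathfrak n^kU(\mathfrak n)$, because ideals are closed and monomials of degree at least $k$ vanish on both sides. Moreover $\delta_j\equiv1$ modulo $\mathfrak nU_r(\mathfrak n)$ for $j\in J\cap N_w$. Hence, as representations of $S_0$,
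$$\mathfrak n^kM_{(H,r)}/\mathfrak n^{k+1}M_{(H,r)}=\big(\mathfrak n^kU(\mathfrak n)/\mathfrak n^{k+1}U(\mathfrak n)\big)\otimes K[N_w/(J\cap N_w)]\otimes\chi_w^{-1}.$$

Let $a_1,\dots,a_d$ be the weights of $S$ in $\mathfrak n$, with multiplicity. They lie in an open half space, and $S_0$ is Zariski dense in $S$. So the formal characters converge to
$$e(\chi_w^{-1})\cdot\Psi\cdot\prod_i\sum_{n\ge0}e(a_i)^n,$$
where $\Psi$ is the formal character of the permutation representation. Its value at $s\in S'$ is $\chi_w(s)^{-1}\Psi(s)/\det(1-s\mid\mathfrak n)$.

The element $s$ has a single fixed point on $G_0wP/P\simeq N_w$. By Lemma 6.1, $\Psi(s)=|\det(1-s\mid\mathfrak n)|_L^{-1}$ for small $J$. This proves (i).

(ii) Fix $H$ such that $\mathrm{Log}(H)$ has a basis of weight vectors of $S$; a small multiple of the Iwahori lattice will do. For all $r$ near $1$ we construct an infinite-dimensional quotient of $M^0/\mathfrak nM^0$ on which $S_0$ acts by one character. This contradicts condition 1 for every $k\geq1$.

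**Step 1: coordinates.** Write $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$ and $\mathfrak n_w=\mathfrak n_1\oplus\mathfrak n_3$ as sums of weight spaces, with $\mathfrak n_1=\mathfrak n\cap\mathfrak n_w$. Then $\mathfrak n_2$ lies in the nilradical of $\mathfrak p_w$, and $\mathfrak n_3\ne0$. Choose weight bases $(y_i)$ of $\mathrm{Log}(J)\cap\mathfrak n_1$ and $(z_i)$ of $\mathrm{Log}(J)\cap\mathfrak n_3$. The map
$$(t,u)\mapsto\prod\mathrm{Exp}(t_iy_i)\prod\mathrm{Exp}(u_iz_i)$$
gives polynomial coordinates on $\mathrm{Exp}(\mathfrak n_w)$. Polynomials in $t,u$ are continuous linear forms on $M^0$. The monomials are multiples of the coordinate forms for the basis $y^\beta z^\gamma$, and
$$\|t^\beta u^\gamma\|=|\beta!\,\gamma!|\,\eta^{-|\beta|-|\gamma|}.$$
The Lie algebra $\mathfrak g$ acts on polynomials by first order operators with polynomial coefficients.

**Step 2: almost invariant forms.** Let $q$ be the residue cardinality of $L$. Put $m_k=(q-1)p^k$ and $f_k=\prod_iu_i^{m_k-1}$. We claim that for each $\xi\in\mathfrak n$,
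$$\|\xi f_k\|=O(p^{-k})\,\|f_k\|.\tag{5}$$

The function $f_k$ is left invariant under $\mathrm{Exp}(\mathfrak n_1)$. So $(\xi f_k)(n_1n_3)=((\mathrm{Ad}(n_1)^{-1}\xi)f_k)(n_3)$ for $n_i\in\mathrm{Exp}(\mathfrak n_i)$. Multiplication by a fixed polynomial is bounded. It therefore suffices to estimate $(\xi f_k)|_{t=0}$ for weight vectors $\xi\in\mathfrak n_2$.

On functions of $u$, the operator $f\mapsto(\xi f)|_{t=0}$ is a finite linear combination of terms $u^\gamma$ and $u^\gamma\partial_j$. Here $\gamma\ne0$, because $\xi f$ vanishes at the origin. No term $u_j\partial_j$ occurs, because $\xi$ has nonzero weight. So every term raises the exponent of some $u_i$ in $f_k$ from $m_k-1$ to at least $m_k$. The factorial in the norm then gains the factor $|m_k|=p^{-k}$. This proves (5).

**Step 3: the quotient.** Rescale the $f_k$ so that their norms are bounded above and away from zero. Then $v\mapsto(f_k(v))_k$ maps $M^0$ onto the space $c_0$ of null sequences. By (5), it maps $\mathfrak nM^0$ into the subspace $c_1$ of sequences which are $O(p^{-k})$. The quotient $c_0/c_1$ is infinite-dimensional.

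Let $a$ be the product of the weights of the $z_i$. Then $s\in S_0$ acts on $f_k$ by $\chi_w(s)a(s)^{1-m_k}$. Since $a(s)\in o_L^\times$, we have $|a(s)^{m_k}-1|=O(p^{-k})$. So $S_0$ acts on $c_0/c_1$ by the single character $(\chi_wa)^{-1}$. □

**Remark 7.2.** For $\mathrm{SL}_2(\mathbb Q_p)$, Lemma 12.4 of [6] shows that $\mathfrak n$ acts on the summand $M^0$ of $V_{w_-}'$ as a shift with weights $-pn(c(\chi)+n-1)$. Its image is not closed, whereas Corollary 12.5 (ii) there treats it as closed.

Replacing $\mathfrak n^kM_{(H,r)}$ by its closure does not help. In the notation of [6], Section 12, take $\chi(a)=a^c$ with an integer $c\ge1$. Take $s=\mathrm{diag}(a,a^{-1})$ with $a\equiv1\pmod p$ and $a\ne\pm1$. We compute on the dual side, with the linear forms killed by $\mathfrak n^k$.

The summands of (4) correspond to cosets $i+p^h\mathbb Z_p$. Their duals consist of the series $\sum c_n(z-i)^n/n!$ with $|c_n|=O((p^h\eta)^n)$. On $V_{w_+}$, the kernel of $\mathfrak n^k$ on each coset is spanned by the $z^j$ with $0\le j<k$. On $V_{w_-}$, the algebra $\mathfrak n$ acts through $z^2\frac{d}{dz}+cz$, and the candidates are the combinations of the $z^{-c-j}$ with $0\le j<k$. In both cases the weights are $a^{-c-2j}$.

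No nonzero candidate is a power series at $i=0$. For $i\neq0$ it has $|c_n|=|n!|\,|i|^{-n}|Q(n)|$ with a polynomial $Q\ne0$. By Legendre's formula for $|n!|$, it lies in the dual exactly when
$$|i|>R:=p^{-1/(p-1)}/(p^h\eta).$$
Equality is excluded because digit sums are unbounded on every residue class.

Now $p^{-h}<R\le p^{1-h}$. The number $b$ of excluded cosets is therefore $p$ if $\eta=p^{-p/(p-1)}$, and $1$ otherwise. All of them are fixed by $s$. For large $(H,r)$ the approximation to $\theta(s)$ is
$$\big(2\,|1-a^2|^{-1}-b\big)\,\frac{a^{-c}}{1-a^{-2}}.$$
Both values of $b$ occur cofinally, so there is no limit.

## 8. Regularised characters. The smooth case

Let $V$ be a $Z(\mathfrak g)$-finite admissible representation of an open subgroup $G_1\subset G$. Let $s\in G_1$ be compact and regular. We enlarge $K$ so that it splits the connected centraliser of $s$. Choose a small $s$-stable Lie lattice $\Lambda$ with $J_\Lambda\subset G_1$.

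An $s$-*pair* $(J,j)$ consists of an open subgroup $J\subset J_\Lambda$ and an element $j\in J_\Lambda$ such that $js$ normalises $J$. It defines a $\sigma$-semilinear operator on $M_J$:
$$\varphi_j(a\otimes v)=\sigma(a)[j]^{-1}\otimes jsv .$$
This operator depends only on the coset $Jj$.

**Definition 8.1.** Suppose that $\mathrm{Tr}(\varphi_j\mid M_J)$ has the same value for all $s$-pairs in some neighbourhood of $1$. Then $V$ *has a regularised character at* $s^{-1}$, and this value is $\theta_V(s^{-1})$.

The definition does not depend on the chart, by Theorem 3.4. It does not depend on $\Lambda$, since $\mathrm{Tor}_i^{U_\Lambda}(\mathcal A,M_J)=\mathrm{Tor}_i^{D(J)}(\mathcal A,M)$ by Lemma 5.1. So $\theta_V$ is invariant under conjugation. Since $M\mapsto M_J$ is exact, if two terms of a short exact sequence have a regularised character at a point, then so has the third, and the characters add.

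If $J$ is normal in $J_\Lambda$, then $J_\Lambda/J$ acts $U_\Lambda$-linearly on $M_J$ by
$$k*(a\otimes v)=a[k]^{-1}\otimes kv .$$
We call this the *smooth action*. If $s$ also normalises $J$, then $\varphi_j=(j*)\varphi_1$ and $\varphi_1\circ(k*)=(sks^{-1}*)\circ\varphi_1$.

Let $(J,j)$ be any $s$-pair, and let $J'\subset J$ be open and normalised by $J_\Lambda$ and $s$. Then $M_J$ is the module of coinvariants of $J/J'$ in $M_{J'}$. Hence
$$\mathrm{Ch}(\varphi_j\mid M_J)=\frac1{[J:J']}\sum_{k\in J/J'}\mathrm{Ch}(\varphi_{kj}\mid M_{J'}).\tag{6}$$
So the traces always define a distribution on $J_\Lambda$. Definition 8.1 asks that it be a multiple of Haar measure near $1$.

**Proposition 8.2.** Let $F$ be a finite-dimensional locally analytic representation. Let $\pi$ be an admissible smooth representation whose distribution character is a constant $\theta_\pi(s)$ near $s$. Then $\theta_{F\otimes\pi}(s)=\mathrm{tr}(s\mid F)\,\theta_\pi(s)$.

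*Proof.* We work with $s$ replaced by $s^{-1}$. Since $\mathfrak g$ kills $\pi'$, we have $(\pi')_J=K\otimes_{D(J)}\pi'=(\pi^J)^*$. For small $\Lambda$, the space $F^*$ is a $U_\Lambda$-module on which each $j\in J_\Lambda$ acts as $[j]$. Lemma 5.2 (i) then gives
$$M_J=(\pi^J)^*\otimes F^*,\qquad\varphi_j=js\otimes s,\tag{7}$$
with the smooth action on the first factor only. By Corollary 4.2 the regularised trace is $\mathrm{tr}((js)^{-1}\mid\pi^J)\,\mathrm{tr}(s^{-1}\mid F)$. The first factor is the mean of the distribution character over $(js)^{-1}J$. □

## 9. Parabolic induction

Let $P$ and $\Pi$ be as in Theorem B. Let $\mathcal Y\subset G/P$ be compact, open and stable under an open subgroup $G_1$. Let $V\subset\mathrm{Ind}_P^G(\Pi)$ consist of the functions supported over $\mathcal Y$. It is admissible and $Z(\mathfrak g)$-finite. A regular element $s$ fixes $x$ exactly when $P_x$ contains the connected centraliser of $s$. So there are finitely many fixed points, and Lemma 6.1 applies.

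**Theorem 9.1.** Let $s\in G_1$ be compact and regular. If $\Pi_x$ has a regularised character at $s$ for all $x\in\mathcal Y^s$, then so has $V$, and
$$\theta_V(s)=\sum_{x\in\mathcal Y^s}\frac{\theta_{\Pi_x}(s)}{\det(1-s^{-1}\mid\mathfrak g/\mathfrak p_x)\;|\det(1-s^{-1}\mid\mathfrak g/\mathfrak p_x)|_L}.$$

*Proof.* We prove the formula at $s^{-1}$. Let $(J,j)$ be an $s$-pair near $1$, and put $g=js$. The module $M_J$ is a direct sum over the $J$-orbits $O\subset\mathcal Y$. The operator $\varphi_j$ permutes the summands as $g$ permutes the orbits, so only stable orbits contribute. By Lemma 6.1, it suffices to show that each stable orbit $O$ near a fixed point $x$ contributes $\theta_{\Pi_x}(s^{-1})/\det(1-s\mid\mathfrak g/\mathfrak p_x)$.

**Step 1: moving the orbit.** Write $O=Jux$ with $u\in J_\Lambda$ near $1$. After multiplying $j$ on the left by an element of $J$, we may assume $gux=ux$. Put $J'=u^{-1}Ju$ and $j'=u^{-1}gus^{-1}$. Then $(J',j')$ is an $s$-pair near $1$, and $j'\in P_x$. The map
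$$M_J\to M_{J'},\qquad a\otimes v\mapsto a[u]\otimes u^{-1}v,$$
is a $U_\Lambda$-linear isomorphism taking the summand of $O$ to that of $J'x$. It carries $\varphi_j$ to $\varphi_{j'}$, because $(sus^{-1})j'^{-1}=j^{-1}u$. We may therefore assume that $O=Jx$ and $j\in P_x$.

**Step 2: the contribution of $Jx$.** Let $\bar J$, $\bar j$ and $\Lambda_x$ be the images of $J\cap P_x$, $j$ and $\Lambda\cap\mathfrak p_x$ in the Levi quotient and its Lie algebra. The unipotent radical acts trivially on $\Pi_x$. By Lemma 5.2, the summand of $Jx$ is
$$U_\Lambda\otimes_{D(J\cap P_x)}\Pi_x'=U_\Lambda\otimes_{U_{\Lambda\cap\mathfrak p_x}}\big(U_{\Lambda_x}\otimes_{D(\bar J)}\Pi_x'\big),\tag{8}$$
and $\varphi_j$ acts on it as $\sigma\otimes\varphi_{\bar j}$. Now $(\bar J,\bar j)$ is an $s$-pair near $1$ in the Levi quotient. So the inner module has regularised trace $\theta_{\Pi_x}(s^{-1})$. Proposition 4.1 finishes the proof. □

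The case $\mathcal Y=G/P$ is Theorem B. The case $\mathcal Y=G_0wP/P$ shows that $\theta_{V_w}$ agrees with the $\mathfrak n_w$-character at regular elements of $S_0$.

**Example 9.2.** For $\mathrm{SL}_2(L)$, any $\chi$, and $a\in o_L^\times-\{\pm1\}$, the conventions of [6], Section 12, give
$$\theta_{V_\chi}\begin{pmatrix}a&\\&a^{-1}\end{pmatrix}=\frac{\chi(a)^{-1}}{(1-a^{-2})\,|1-a^{-2}|_L}+\frac{\chi(a)}{(1-a^{2})\,|1-a^{2}|_L}.$$
The character vanishes at regular elliptic elements. The formula consists of the first two terms of [6], Theorem 12.7. The third term there, which is not invariant under $a\mapsto a^{-1}$ in general, is absent.

For split $G$, Orlik and Strauch [17] define admissible representations $\mathcal F_P^G(X,\pi)$. Here $X$ lies in the parabolic category $\mathcal O^{\mathfrak p}_{\mathrm{alg}}$, and $\pi$ is a smooth admissible representation of the Levi quotient. The functor is exact in $X$, and it takes $U(\mathfrak g)\otimes_{U(\mathfrak p)}F$ to $\mathrm{Ind}_P^G(F^*\otimes\pi)$. Let $\mathrm{ch}_X$ be the formal character of $X$, viewed as a rational class function on the Levi quotient.

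**Corollary 9.3.** If $\pi$ is finitely generated, then at every compact regular $s$,
$$\theta_{\mathcal F_P^G(X,\pi)}(s)=\sum_{gP\in(G/P)^s}\frac{\theta_\pi(g^{-1}sg)\;\mathrm{ch}_X(g^{-1}s^{-1}g)}{|\det(1-g^{-1}s^{-1}g\mid\mathfrak g/\mathfrak p)|_L}.$$

*Proof.* Both sides are additive in $X$, and generalised Verma modules generate the Grothendieck group. For these, apply Theorem 9.1 and Proposition 8.2, together with the theorem of Howe and Harish-Chandra for $\pi$. □

## 10. Existence of characters

Fix a nontrivial smooth additive character $\psi$ of $L$. Call $\ell\in\mathfrak g^*$ *nilpotent* if it vanishes on a Borel subalgebra over $\bar L$. For a Lie lattice $\Lambda$ and large $n$ put $J_n=\mathrm{Exp}(p^n\Lambda)$, and let $\Lambda^\perp=\{\ell;\ \psi(\ell(\Lambda))=1\}$.

For fixed $c\ge1$ and large $n$, the map $\mathrm{Log}$ identifies $J_{n-c}/J_n$ with $p^{n-c}\Lambda/p^n\Lambda$. The characters of this group are $\psi_\ell=\psi\circ\ell\circ\mathrm{Log}$, with $\ell\in p^{-n}\Lambda^\perp/p^{c-n}\Lambda^\perp$.

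**Definition 10.1.** An admissible representation $V$ has *nilpotent wave front* if the following holds for every $\Lambda$ and $c$. For all large $n$, each character of $J_{n-c}/J_n$ occurring in the smooth action on $M_{J_n}$ equals $\psi_\ell$ for a nilpotent $\ell$.

**Theorem 10.2.** A $Z(\mathfrak g)$-finite admissible representation with nilpotent wave front has a regularised character at every compact regular element. This character is locally analytic.

*Proof.* Let $s$ and $\Lambda$ be as in Section 8. The nilpotent elements of $\Lambda^\perp-p\Lambda^\perp$ form a compact set, and the regular element $s$ fixes none of them. Choose $c$ so large that $J_c\subset J_\Lambda$ and that none of them satisfies $s\ell-\ell\in p^c\Lambda^\perp$.

Let $n$ be large and $j\in J_c$. The kernel of $M_{J_n}\to M_{J_{n-1}}$ is the sum of the eigenspaces for those characters of $J_{n-c}/J_n$ which are nontrivial on $J_{n-1}$. Each character that occurs is a $\psi_\ell$ with $p^n\ell\in\Lambda^\perp-p\Lambda^\perp$ nilpotent.

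Conjugation by $j$ is trivial on $J_{n-c}/J_n$. So $\varphi_j$ maps the eigenspace of $\psi_\ell$ to that of $\psi_{s\ell}$, and $\psi_{s\ell}\ne\psi_\ell$ by the choice of $c$. The kernel therefore contributes nothing:
$$\mathrm{Ch}(\varphi_j\mid M_{J_n})=\mathrm{Ch}(\varphi_j\mid M_{J_{n-1}}).$$

Hence there is $n_0$ such that $\mathrm{Ch}(\varphi_j\mid M_{J_n})=\mathrm{Ch}(\varphi_1\mid M_{J_{n_0}})$ for all $n\ge n_0$ and $j\in J_{n_0}$. By (6), the same value is taken at all $s$-pairs inside $J_{n_0}$. This proves existence.

Let $t=\mathrm{Exp}(h)$ be near $1$ in the centraliser of $s$. The operator attached to a $ts$-pair $(J,j)$ is $e^h\varphi_{jt}$. By Lemma 3.5, $\theta_V((ts)^{-1})$ is an analytic function of $h$. Since $\theta_V$ is a class function and $(g,t)\mapsto gtsg^{-1}$ is a submersion at $(1,1)$, it is analytic near $s^{-1}$. □

**Proposition 10.3.** (i) Nilpotence of the wave front is preserved by subquotients and extensions.

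(ii) It holds for $F\otimes\pi$, if $F$ is finite-dimensional and $\pi$ is a finitely generated admissible smooth representation of $G$.

(iii) It is preserved by parabolic induction.

*Proof.* (i) The functor $M\mapsto M_{J_n}$ is exact.

(ii) The module $M_{J_n}$ for $\Lambda$ is a base change of the one for a small multiple of $\Lambda$. By (7), it suffices to treat characters $\psi_\ell$ of $J_{n-c}/J_n$ occurring in $\pi$. Let $\pi$ be generated by its vectors fixed under $\mathrm{Exp}(\Lambda_0)$. The projection to the $\psi_\ell$-eigenspace is nonzero on a translate $gv$ of such a vector. So $\psi\circ\ell$ is trivial on $p^{n-c}\Lambda\cap\mathrm{Ad}(g)\Lambda_0$, that is,
$$\ell\in p^{c-n}\Lambda^\perp+g\Lambda_0^\perp .$$
By Howe's lemma, $G\cdot\Lambda_0^\perp$ lies in the sum of the nilpotent cone and a compact set ([10], Section 12; it follows from the Cartan decomposition). For large $n$ this compact set lies in $p^{c-n}\Lambda^\perp$.

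(iii) Let $\psi_\ell$ occur in $M_{J_n}$ for $V=\mathrm{Ind}_P^G(\Pi)$. Then for some $x\in G/P$ its restriction to $J_{n-c}\cap P_x$ occurs in the summand (8), and hence in the inner module there. For large $n$ we have $J_n\cap P_x=\mathrm{Exp}(p^n(\Lambda\cap\mathfrak p_x))$, with image $\mathrm{Exp}(p^n\Lambda_x)$, and likewise for $n-c$. All bounds on $n$ are uniform in $x$, since $J_\Lambda$ has finitely many orbits on $G/P$.

By the hypothesis on $\Pi$, the restriction of $\psi_\ell$ is defined by a nilpotent form $\ell_x$ on the Levi quotient of $\mathfrak p_x$. The lattice $\Lambda\cap\mathfrak p_x$ is a direct summand of $\Lambda$. So we can change $\ell$ by an element of $p^{c-n}\Lambda^\perp$ to achieve $\ell|_{\mathfrak p_x}=\ell_x$. Then $\ell$ vanishes on a Borel subalgebra of $\mathfrak g$. □

Together with Theorem 10.2 this proves Theorem C. In particular, every subquotient of $\mathrm{Ind}_P^G(F\otimes\pi)$ has a regularised character, with no restriction on $G$, $L$ or $p$.

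## 11. An irreducible representation without a character

Let $p\ge5$ and $L=\mathbb Q_p$. Let $\mathbb D$ be the quaternion division algebra over $\mathbb Q_p$, with maximal ideal $\mathfrak P$. Put $\Gamma=\mathbb D^\times/\mathbb Q_p^\times$ and $G=\Gamma\times\Gamma$. Take $K\supset\mathbb Q_{p^2}(\sqrt p)$, with prime element $\varpi$. Extending the norm of $\mathbb D$ to $\mathbb D\otimes K$ gives a $\Gamma$-stable Chevalley lattice $\Lambda_0=\langle e,h,f\rangle$ in $\mathrm{Lie}(\Gamma)\otimes K=\mathfrak{sl}_2(K)$.

Let $\Omega=(h-1)^2+4ef$, and put $A=U(\mathfrak{sl}_2)/(\Omega-\frac14)$. Its exponents $\pm\frac12$ are not integral, so $A$ is simple. Let $G$ act by left and right translation on
$$V=\{\phi\in C^{\mathrm{an}}(\Gamma,K);\ \Omega\phi=\tfrac14\phi\}.$$
This representation is admissible and has an infinitesimal character. Its dual is $M=D(\Gamma)/(\Omega-\frac14)$.

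**Theorem 11.1.** The representation $V$ is topologically irreducible. For $t\in\Gamma$ with $t^2\ne1$, it has no regularised character at the regular element $(t,t)^{-1}$.

*Proof.* **Step 1: irreducibility.** For $n\ge1$ put $U_n=U_{p^n\Lambda_0}$ and $A_n=U_n/(\Omega-\frac14)$. The algebra $A_n$ is the completed direct sum of the weight spaces $K\langle p^nh\rangle e^k$ and $K\langle p^nh\rangle f^k$ of $\mathrm{ad}(h)$. The projections to these are pointwise limits of integer-valued polynomials in $\mathrm{ad}(h)$. So a nonzero two-sided ideal contains a weight vector, and hence a nonzero element of $K\langle p^nh\rangle$. By Weierstrass preparation it meets $A$ nontrivially. Thus $A_n$ is simple.

Let $\Gamma_n$ be the image of $1+p^n\mathfrak P$ in $\Gamma$. It is the kernel of the action on $\Lambda_0/\varpi p^n\Lambda_0$. The unit ball $A_n^\circ$ reduces to the coordinate ring of the nilpotent cone, a domain whose units are constants. So the units of $A_n$ lie in $K^\times(1+\varpi A_n^\circ)$. Commutators in $A_n^\circ$ are divisible by $p^n$, so inner automorphisms are trivial modulo $\varpi p^n$. Hence $\mathrm{Ad}(\gamma)$ is outer on $A_n$ for $\gamma\notin\Gamma_n$.

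Since $p\ge5$, the series $\exp(\mathrm{Log}\,\gamma)$ converges in $U_n$ for $\gamma\in\Gamma_n$. Put $D_n=U_n\otimes_{D(\Gamma_n)}D(\Gamma)$. By (2), these Banach algebras are cofinal with the $D_{(\Gamma_1,r)}(\Gamma)$, so they define the topology of $D(\Gamma)$.

The algebra $D_n/(\Omega-\frac14)$ is a crossed product of the simple ring $A_n$ by an outer action of $\Gamma/\Gamma_n$, and is therefore simple. A nonzero closed two-sided ideal of $M$ thus has dense image in these algebras for all large $n$. So it equals $M$, which proves irreducibility.

**Step 2: the local trace.** Put $s=(t,t)$ and $q=\alpha(t)$, with $\alpha$ the positive root of $\Gamma$. We now take $e,h,f$ adapted to the torus of $t$. Fix a small $G$-stable Lie lattice $\Lambda\subset\mathfrak g$. View the bimodule $A$ as a $\mathfrak g$-module, and put $X=U_\Lambda\otimes_{U(\mathfrak g)}A$. We claim that
$$\mathrm{Tr}(\sigma\mid X)=-2q/(1-q)^2\neq0 .$$

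On one factor of $\mathfrak g$, the map $\iota_\nu$ sends $f,h,e$ to $-\partial$, $2x\partial+1+\nu$ and $x^2\partial+(1+\nu)x$. For $\nu=\pm\frac12$ it makes the Weyl algebra flat over $A$, since localisation is an equivalence at both parameters [4].

So the higher Tor groups in Definition 3.1 vanish. At an exponent $(\nu_1,\nu_2)$, the group $\mathrm{Tor}_0$ is the quotient of $\mathcal W$ by the left ideal generated by the diagonal $\mathfrak{sl}_2$. This ideal is generated by
$$\mathsf F=\partial_x+\partial_y,\qquad \mathsf H=x\partial_x+y\partial_y+1+\tfrac12(\nu_1+\nu_2),$$
$$\mathsf E=(x+y)\mathsf H-xy\,\mathsf F+\tfrac12(\nu_1-\nu_2)(x-y).$$

If $\nu_1=\nu_2$, the ideal is generated by $\mathsf F$ and $\mathsf H$. As $\sigma$ fixes $\mathsf H$, the trace is $0$ by Lemma 2.1 (ii).

If $\nu_1=-\nu_2$, then $\mathsf H=\partial_x(x-y)+y\mathsf F$, and the ideal is generated by $\mathsf F$ and $x-y$. The trace is $(1-q)(1-q^{-1})/(1-q^{-1})^2=-q$. There are two exponents of this kind, and the claim follows.

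**Step 3: the global trace.** Let $J=\Gamma_n\times\Gamma_n$. By Lemma 5.2, $M_J$ is a sum over the cosets $\gamma\Gamma_n$. The summand of $\gamma\Gamma_n$ is generated by $1\otimes\delta_\gamma$, subject to $\Omega=\frac14$ and to annihilation by the Lie algebra of the stabiliser of $\gamma$. The operator $\varphi_1$ permutes the summands through conjugation by $t$.

Since $t^2\ne1$, the centraliser of $t$ in $\Gamma$ is a torus $T$. By compactness, for large $n$ every fixed coset has a representative $\gamma=u\gamma_0$ with $\gamma_0\in T$ and $(u,1)\in J_\Lambda$. Then $tut^{-1}u^{-1}\in\Gamma_n$, so $\varphi_1$ fixes the generator $[(u,1)]^{-1}\otimes\delta_\gamma$.

This identifies the summand, with its operator, with the twist of $(X,\sigma)$ by $\mathrm{Ad}(\gamma_0,1)$. By Theorem 3.4 the twist has the same regularised trace. Therefore
$$\mathrm{Tr}(\varphi_1\mid M_J)=-\frac{2q}{(1-q)^2}\cdot\#\{\text{elements of }\Gamma/\Gamma_n\text{ commuting with }t\}.$$
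The last number is at least $[T:T\cap\Gamma_n]$, which tends to infinity. So the traces do not stabilise. □

This proves Theorem D.
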